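\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Critical thresholds by superposition]{Critical thresholds in damped Euler--Poisson systems by superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler--Poisson system, critical threshold, global regularity}
\subjclass{Primary, 35L65; Secondary, 35L67}

\begin{abstract}
We give a short proof of the sharp critical thresholds of Bhatnagar and Liu for the one dimensional damped, pressureless Euler--Poisson system with constant background. Along a particle path the inverse density is a damped oscillator. The explicit thresholds follow by taking the logarithm of one identity. The threshold curves follow by superposition with the solution that touches zero: for weak damping, every subcritical solution is a convex combination of two translates of it. No invariant region or comparison principle is needed. We also prove the passage from the oscillator to the PDE, and identify the regularity and far field conditions that it requires.
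\end{abstract}

\maketitle

\section{Introduction}

Without forcing, a smooth pressureless flow becomes singular whenever its initial velocity decreases somewhere. A repulsive electric force can prevent this. Engelberg, Liu and Tadmor \cite{ELT} found that the outcome then depends on whether the initial density and velocity slope cross a curve, the critical threshold. We consider the damped model
\begin{equation}\label{EP}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&u_t+uu_x=-k\phi_x-\nu u,\\
&-\phi_{xx}=\rho-c,
\end{aligned}
\end{equation}
with constants $k,c,\nu>0$ and initial data
\begin{equation}\label{data}
\rho_0,u_0\in C^1(\R),\qquad \rho_0>0,\qquad \int_{-\infty}^{\infty}(\rho_0-c)\,dx=0 .
\end{equation}
The damping is called
\begin{enumerate}
\item strong if $\nu>2\sqrt{kc}$,
\item borderline if $\nu=2\sqrt{kc}$,
\item weak if $\nu<2\sqrt{kc}$.
\end{enumerate}
Completing the analysis in \cite{ELT}, Bhatnagar and Liu \cite{BL} determined the sharp threshold in each regime. They gave it in two forms: as explicit inequalities, and as a curve solving a singular differential equation. Our purpose is to prove both forms more simply.

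The known proofs start from the fact that $s=1/\rho$ solves a linear equation along particle paths \cite{ELT,BL}, and they are of two kinds. The first writes out the solution in each regime, differentiates it, sorts the critical points into maxima and minima, and evaluates the first minimum. This is done in \cite[Section 3]{BL}, by Carrillo, Choi and Zatorska \cite{CCZ} for an aggregation model, and by Rozanova, Chizhonkov and Delova \cite{RCD} for cold plasma. The second builds an invariant region in the phase plane, bounded by the backward orbit of the origin \cite[Section 4]{BL}. Choi, Kim, Koo and Tadmor \cite{CKKT} developed this into a method based on Lyapunov functions. It uses two comparison principles, a condition ensuring that the region closes up, and a separate argument that the remaining orbits reach $s=0$. Their method also handles variable backgrounds, which ours does not; see \cite{LTW} for an extension. Both kinds of proof appear in the recent work \cite{Lu}.

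We keep three ideas from these papers: the linear equation, the test of positivity at a minimum, and the role of the orbit through the origin. The remaining work is replaced by two identities. The first, \eqref{mode}, is the standard diagonalization of the oscillator. It lets us solve for the time and the depth of the minimum together, by taking a logarithm. The second, \eqref{super}, writes $s$ as a translate of the solution that touches zero plus a multiple of the fundamental solution. Both sides of the threshold can be read off from the signs of these two terms. We have not seen this superposition argument in the works above.

Section 2 states the results and introduces the oscillator. Sections 3 and 4 prove the two forms of the threshold, independently of each other. Appendix A constructs the solution of the PDE, and Appendix B shows that the threshold curves are unique. Only elementary calculus and ODE theory are used.

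\section{Preliminaries and main results}

The Poisson equation determines $E=-\phi_x$ only up to a function of $t$, which has to be fixed for uniqueness to hold. We make the usual choice, the one obtained when $E$ and $\rho u$ vanish at $-\infty$. Put $E_0(x)=\int_{-\infty}^x(\rho_0-c)\,d\xi$, a bounded function. As in \cite{RCD}, a \emph{classical solution} on $[0,T)$ is a pair $u,E\in C^1(\R\times[0,T))$ with initial values $u_0,E_0$ such that
\begin{equation}\label{uE}
u_t+uu_x=kE-\nu u,\qquad E_t+\rho u=0,\qquad\text{where }\rho:=c+E_x .
\end{equation}
The continuity equation is the $x$-derivative of the second equation. It holds in distributions, and pointwise if $\rho\in C^1$. Every $C^1$ solution of \eqref{EP} is a classical solution in a suitable moving frame (Remark \ref{frame}), so nothing is lost. \emph{Finite time breakdown} means that there is no classical solution on $[0,\infty)$.

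At far fields we assume only that
\begin{equation}\label{far}
\liminf_{x\to+\infty}\frac{|u_0(x)|}{|x|}=\liminf_{x\to-\infty}\frac{|u_0(x)|}{|x|}=0 .
\end{equation}
This holds if $u_0$ is bounded. It also holds if $\rho_0u_0\to0$ at $\pm\infty$, the behavior invoked in \cite{BL} to conserve neutrality, because \eqref{data} forces $\rho_0\ge c/2$ along sequences tending to $\pm\infty$.

For $\alpha\in\R$, let $s(t)=s(t;\alpha)$ solve
\begin{equation}\label{osc}
Ls:=s''+\nu s'+kcs=k,\qquad s(0)=\frac1{\rho_0(\alpha)},\quad s'(0)=\frac{u_0'(\alpha)}{\rho_0(\alpha)} .
\end{equation}

\begin{theorem}\label{exist}
Assume \eqref{data} and \eqref{far}, and let $0<T\le\infty$. A classical solution on $[0,T)$ exists if and only if $s(t;\alpha)>0$ for all $\alpha\in\R$ and $0\le t<T$. It is unique, and $\rho=1/s$, $u_x=s'/s$ along the particle path issuing from $\alpha$. The density is $C^1$ if and only if $u_0\in C^2$.

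The life span $T^*$ is positive if $u_0'$ is bounded below. If $0<T^*<\infty$, then $\inf_x u_x(x,t)\to-\infty$ as $t\uparrow T^*$.
\end{theorem}

The two main theorems are those of \cite{BL}. We write
\[
\lambda_1=\frac{\nu-\sqrt{\nu^2-4kc}}{2c},\qquad \lambda_2=\frac{\nu+\sqrt{\nu^2-4kc}}{2c}
\]
for strong damping, and $\mu=\sqrt{kc-\nu^2/4}$ for weak damping.

\begin{theorem}\label{explicit}
Assume \eqref{data} and \eqref{far}. Finite time breakdown occurs if and only if, for some $x\in\R$, the pair $(\rho,d)=(\rho_0(x),u_0'(x))$ satisfies the following.
\begin{enumerate}
\item Strong damping: $\max\{d,\ d+\lambda_2(c-\rho)\}<0$ and
\[
\left|\frac{c\lambda_2d+k(c-\rho)}{k\rho}\right|^{\lambda_1}\le
\left|\frac{c\lambda_1d+k(c-\rho)}{k\rho}\right|^{\lambda_2}.
\]
\item Borderline damping: $\max\{d,\ d+\frac{\nu}{2c}(c-\rho)\}<0$ and
\[
\ln\left(-\frac{2cd+\nu(c-\rho)}{\nu\rho}\right)\ge\frac{2cd}{2cd+\nu(c-\rho)} .
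\]
\item Weak damping:
\[
\left(d+\frac{\nu(c-\rho)}{2c}\right)^2\ge
\mu^2\left[\frac{\rho^2}{c^2}\left(\frac{kc\,e^{\nu t^*}}{\mu^2}-1\right)+\frac{2\rho-c}{c}\right],
\]
where $\mu t^*\in(0,2\pi]$ is the argument of $-\nu d-2k(c-\rho)-2i\mu d$, chosen arbitrarily if this number is zero.
\end{enumerate}
\end{theorem}

Writing the argument quadrant by quadrant gives the formula in \cite{BL}:
\[
\mu t^*=\beta+\arctan\frac{2\mu d}{\nu d+2k(c-\rho)},\qquad
\beta=\begin{cases}
0,&\nu d<\min\{0,2k(\rho-c)\},\\
\pi,&2k(\rho-c)<\nu d,\\
2\pi,&0<\nu d<2k(\rho-c).
\end{cases}
\]
Our definition also covers the boundary cases missing from this list.

In the next theorem, the functions $Q,Q_1,Q_2$ are understood to be continuous on the indicated interval, and to be nonzero and satisfy their equations in its interior.

\begin{theorem}\label{curve}
Assume \eqref{data} and \eqref{far}. A global classical solution exists if and only if, for every $x\in\R$, the pair $(\rho,d)=(\rho_0(x),u_0'(x))$ satisfies the following.
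\begin{enumerate}
\item Strong or borderline damping: $d>-\rho\,Q(1/\rho)$, where $Q:[0,\infty)\to[0,\infty)$ is the unique solution of
\begin{equation}\label{Q}
\frac{dQ}{ds}=\nu+\frac kQ(1-cs)
\end{equation}
with $Q(0)=0$.
\item Weak damping:
\[
\rho>1/s^*\quad\text{and}\quad -\rho\,Q_1(1/\rho)<d<-\rho\,Q_2(s^*-1/\rho).
\]
Here $Q_1:[0,s^*]\to[0,\infty)$ is the unique solution of \eqref{Q} with $Q_1(0)=0$, the number $s^*=(1+e^{\nu\pi/(2\mu)})/c$ is its first positive zero, and $Q_2:[0,s^*]\to(-\infty,0]$ is the unique solution of
\[
\frac{dQ_2}{ds}=-\nu+\frac{k}{Q_2}\bigl(c(s^*-s)-1\bigr),\qquad Q_2(0)=0 .
\]
\end{enumerate}
The global solution is unique, and $\rho,u\in C^1$ when $u_0\in C^2$.
\end{theorem}

Call a pair $(\rho,d)$ with $\rho>0$ \emph{subcritical} if the solution of
\[
Ls=k,\qquad s(0)=1/\rho,\quad s'(0)=d/\rho
\]
is positive on $[0,\infty)$, and \emph{supercritical} otherwise. By Theorem \ref{exist}, proving Theorems \ref{explicit} and \ref{curve} amounts to describing these two sets.

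\begin{remark}
In \cite{BL} the same reduction rests on a local existence and continuation theorem, stated without proof for arbitrary $C^1$ data. Sections 3 and 4 prove the thresholds of \cite{BL} for every pair $(\rho,d)$, with no additional hypothesis. For the PDE itself, the literal statement in \cite{BL} needs the two qualifications made above. First, $\rho$ is not $C^1$ unless $u_0\in C^2$. Second, global existence can fail for subcritical data if \eqref{far} is dropped (Remark \ref{example}). The breakdown of supercritical data needs neither condition. Other far field difficulties for this system are studied in \cite{CKKT}.
\end{remark}

We shall use two particular solutions, defined for all $t\in\R$. The fundamental solution $h$, with $Lh=0$, $h(0)=0$ and $h'(0)=1$, equals
\[
\frac{e^{-c\lambda_1t}-e^{-c\lambda_2t}}{c(\lambda_2-\lambda_1)},\qquad
te^{-\nu t/2},\qquad e^{-\nu t/2}\,\frac{\sin\mu t}{\mu}
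\]
for strong, borderline and weak damping, respectively. The solution that touches zero is
\[
\sigma(t)=k\int_0^th(\xi)\,d\xi,\qquad\text{with}\quad L\sigma=k,\quad\sigma(0)=\sigma'(0)=0 .
\]

\section{Proof of Theorem \ref{explicit}: Taking a logarithm}

The roots of $z^2-\nu z+kc=0$ have positive real part, so $s(t)\to1/c>0$ as $t\to\infty$. Also $s(0)>0$. If $s$ is not positive, it therefore has a nonpositive interior minimum. Hence $(\rho,d)$ is supercritical if and only if there are $\tau>0$ and $M\ge1$ with
\begin{equation}\label{min}
s'(\tau)=0,\qquad 1-cs(\tau)=M .
\end{equation}
For a root $z$, the function $w=1-cs-zs'/k$ satisfies
\[
w'=-z(1-cs)+(\nu z-kc)s'/k=-zw .
\]
Thus
\begin{equation}\label{mode}
1-cs(t)-\frac zk\,s'(t)=W(z)e^{-zt},\qquad W(z):=-\frac{zd+k(c-\rho)}{k\rho}.
\end{equation}
When the two roots are distinct, \eqref{min} is consequently equivalent to
\begin{equation}\label{log}
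W(z)=Me^{z\tau}\quad\text{for both roots }z .
\end{equation}

\subsection{Strong damping}
The roots are $c\lambda_1<c\lambda_2$. Put $W_j=W(c\lambda_j)$. The equations $W_j=Me^{c\lambda_j\tau}$ have a solution with $M,\tau>0$ exactly when $0<W_1<W_2$, and then
\[
M^{\lambda_2-\lambda_1}=W_1^{\lambda_2}/W_2^{\lambda_1}.
\]
Now $W_1<W_2$ means $d<0$. Since $k=c\lambda_1\lambda_2$, the inequality $W_1>0$ means $d+\lambda_2(c-\rho)<0$. Finally, $M\ge1$ means $W_2^{\lambda_1}\le W_1^{\lambda_2}$. This is (1).

\subsection{Borderline damping}
Here $z=\nu/2$ and $z/k=2c/\nu$, so $W=-(2cd+\nu(c-\rho))/(\nu\rho)$. By \eqref{mode},
\[
(e^{zt}s')'=e^{zt}\bigl(k(1-cs)-zs'\bigr)=kW .
\]
Hence \eqref{min} is equivalent to $kW\tau=-d/\rho$ and $W=Me^{z\tau}$. A solution with $M,\tau>0$ exists exactly when $W>0$ and $d<0$. In that case $M\ge1$ means
\[
\ln W\ge z\tau=\frac{2cd}{2cd+\nu(c-\rho)} .
\]
This is (2).

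\subsection{Weak damping}
The two equations \eqref{log} are complex conjugates, so take $z=\nu/2+i\mu$. Then \eqref{log} says that $\mu\tau$ is an argument of $W$ and that $M=|W|e^{-\nu\tau/2}$. The largest $M$ comes from the smallest such $\tau>0$, which is $t^*$ because $2k\rho W=-\nu d-2k(c-\rho)-2i\mu d$. So the pair is supercritical exactly when $|W|^2\ge e^{\nu t^*}$; this is also correct if $W=0$. Since $z\bar z=kc$, we have $k\rho W=-z\bigl(d+\bar z(c-\rho)/c\bigr)$, and the condition reads
\[
\left(d+\frac{\nu(c-\rho)}{2c}\right)^2+\frac{\mu^2(c-\rho)^2}{c^2}\ge\frac{k\rho^2}{c}\,e^{\nu t^*}.
\]
As $(c-\rho)^2=\rho^2-c(2\rho-c)$, this is (3). \qed

\section{Proof of Theorem \ref{curve}: Superposition}

Put $s_0=1/\rho$ and $r_0=-d/\rho$, so that $s(0)=s_0$ and $s'(0)=-r_0$. Suppose that $\tau>0$ satisfies $\sigma(-\tau)=s_0$, and let $q=-\sigma'(-\tau)$. Then
\begin{equation}\label{super}
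s(t)=\sigma(t-\tau)+(q-r_0)h(t),
\end{equation}
because both sides solve $Ls=k$ with the same initial data. In particular,
\begin{equation}\label{touch}
s(\tau)=(q-r_0)h(\tau).
\end{equation}
On any interval where $\sigma'\ne0$, the number $q$ is a function of $s_0$. This function solves \eqref{Q}, since
\[
\frac{dq}{ds_0}=-\frac{\sigma''}{\sigma'}=\nu+\frac kq(1-cs_0).
\]
The threshold curves will be these functions. Their uniqueness is Lemma \ref{unique}.

\subsection{Strong and borderline damping}
Here $\sigma'=kh$ has the sign of $t$ and tends to $-\infty$ as $t\to-\infty$. So $\sigma\ge0$ on $\R$, and $\tau\mapsto\sigma(-\tau)$ is an increasing bijection of $[0,\infty)$. Each $s_0>0$ thus determines one $\tau>0$, and $Q(s_0):=q$ is a positive solution of \eqref{Q} that extends continuously by $Q(0)=0$.

If $r_0<Q(s_0)$, then $s(t)>0$ for all $t>0$ by \eqref{super}. If $r_0\ge Q(s_0)$, then $s(\tau)\le0$ by \eqref{touch}. This is (1).

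\subsection{Weak damping}
Let $p=\pi/\mu$. Every solution of $Ly=0$ satisfies $y(t+p)=-e^{-\nu p/2}y(t)$. Taking $y=1-cs$ shows that $s(p)\le0$ whenever $s_0\ge s^*$. Taking $y=1-c\sigma$ gives
\[
c\,\sigma(np)=1-(-e^{-\nu p/2})^n,\qquad n\in\mathbb Z .
\]
The points $np$ are the zeros of $\sigma'=kh$, and $\sigma$ is strictly monotone between them. Hence $\sigma$ rises from a negative value to $s^*$ on $[-2p,-p]$, falls from $s^*$ to $0$ on $[-p,0]$, and is positive on $(0,\infty)$.

For $0<s_0<s^*$ there are therefore unique $\tau_1\in(0,p)$ and $\tau_2\in(p,2p)$ with $\sigma(-\tau_j)=s_0$. For $t\ge0$, the function $\sigma(t-\tau_j)$ is nonnegative and vanishes only at $t=\tau_j$. Let $q_j=-\sigma'(-\tau_j)$, so that $q_2<0<q_1$, and define
\[
Q_1(s_0)=q_1,\qquad Q_2(s^*-s_0)=q_2 .
\]
These functions solve the stated equations and extend continuously to $[0,s^*]$, with $Q_1(0)=Q_1(s^*)=Q_2(0)=0$.

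If $s>0$ on $[0,\infty)$, then \eqref{touch} and $h(\tau_1)>0>h(\tau_2)$ give $q_2<r_0<q_1$. Conversely, suppose that $r_0=\theta q_1+(1-\theta)q_2$ with $0<\theta<1$. Averaging the two identities \eqref{super} with these weights cancels $h$ and leaves
\[
s(t)=\theta\,\sigma(t-\tau_1)+(1-\theta)\,\sigma(t-\tau_2).
\]
For $t\ge0$ the two terms are nonnegative and do not vanish together, so $s>0$. Thus the pair is subcritical exactly when $s_0<s^*$ and $Q_2(s^*-s_0)<r_0<Q_1(s_0)$. This is (2). \qed

\appendix

\section{Proof of Theorem \ref{exist}}

We use the explicit flow map, as in \cite{ELT,CCZ}. Define
\[
X(\alpha,t)=\alpha+u_0(\alpha)h(t)+E_0(\alpha)\sigma(t).
\]
Both $X$ and $X_t$ are $C^1$, and $X(\alpha,\cdot)$ is the solution of
\begin{equation}\label{flow}
X''+\nu X'=k\bigl(E_0(\alpha)-c(X-\alpha)\bigr),\qquad X(0)=\alpha,\quad X'(0)=u_0(\alpha).
\end{equation}
Differentiating in $\alpha$ gives $LX_\alpha=k\rho_0(\alpha)$ with initial data $1$ and $u_0'(\alpha)$. Hence $X_\alpha=\rho_0(\alpha)s$.

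Suppose that $(u,E)$ is a classical solution on $[0,T)$. Along a particle path, \eqref{uE} gives $E'=-cu$, so $E+cx$ is constant and the path solves \eqref{flow}. The path from $\alpha$ is therefore $X(\alpha,\cdot)$. It cannot escape in finite time, and on $[0,T)$ we have
\begin{equation}\label{lag}
u(X,t)=X_t,\qquad E(X,t)=E_0(\alpha)-c(X-\alpha).
\end{equation}
The first identity gives $X_{\alpha t}=u_xX_\alpha$, so $X_\alpha>0$, that is, $s>0$. We have not used \eqref{far}.

Conversely, suppose that $s>0$ for all $\alpha$ and all $t\in[0,T)$. Then $X_\alpha>0$. By \eqref{far} and the boundedness of $E_0$, for each $t$ we have $X/\alpha\to1$ along sequences $\alpha\to\pm\infty$. So $(\alpha,t)\mapsto(X,t)$ is a $C^1$ diffeomorphism of $\R\times[0,T)$, and \eqref{lag} defines $C^1$ functions $u$ and $E$. Differentiating \eqref{lag} in $t$ and using \eqref{flow} gives \eqref{uE}. Every classical solution obeys \eqref{lag}, so this is the only one. Differentiating \eqref{lag} in $\alpha$ gives $u_x=s'/s$ and
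\[
\rho(X,t)=\frac1s=\frac{\rho_0(\alpha)}{1+u_0'(\alpha)h(t)+(\rho_0(\alpha)-c)\sigma(t)} .
\]
Since $h(t)\ne0$ for small $t>0$, this is $C^1$ exactly when $u_0'$ is.

Finally, while $s>0$, the function $d=s'/s$ satisfies $d'\ge-d^2-\nu d-kc$. A bound $d\ge-K$ at one time therefore keeps $d\ge-K-1$, and hence $s>0$, for a further time depending only on $K,\nu,k,c$. This gives both assertions about $T^*$. \qed

\begin{remark}\label{frame}
Let $(\rho,u)$ be any $C^1$ solution of \eqref{EP}, with no normalization of $E=-\phi_x$. The continuity and Poisson equations give $E=E_0-\int_0^t\rho u\,dt+g(t)$ for some continuous $g$. Let $La=kg$ with $a(0)=a'(0)=0$. Substitution shows that
\[
u(x+a(t),t)-a'(t),\qquad E(x+a(t),t)-g(t)+ca(t)
\]
form a classical solution with density $\rho(x+a(t),t)$. So the normalization has no effect on the thresholds.
\end{remark}

\begin{remark}\label{example}
Condition \eqref{far} cannot simply be omitted. Let $m=h(t_1)>0$ be the maximum of $h$ on $[0,\infty)$, and take
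\[
\rho_0=c,\qquad u_0(x)=\frac1m\left(\int_0^xe^{-\xi^2}d\xi-x\right).
\]
Then $X_\alpha=1-(1-e^{-\alpha^2})h(t)/m>0$ for all $t\ge0$, so the data are subcritical at every point. However, $X(\alpha,t_1)=\int_0^\alpha e^{-\xi^2}d\xi$ is bounded in $\alpha$. By \eqref{lag}, $E(\cdot,t_1)$ would be unbounded on a bounded interval, so no global classical solution exists.
\end{remark}

\section{Uniqueness of the threshold curves}

\begin{lemma}\label{unique}
The functions $Q,Q_1,Q_2$ in Theorem \ref{curve} are determined by their equations, signs and initial values.
\end{lemma}

\begin{proof}
Let $q$ be a nonvanishing solution of \eqref{Q} on an open interval, tending to $0$ at an endpoint $b\in\{0,s^*\}$. For $Q$ and $Q_1$ we have $q>0$ and $b=0$. For $Q_2$ we take $q(s)=Q_2(s^*-s)<0$ and $b=s^*$.

Solve $y'=-q(y)$ from a point of the interval. Then $Ly=k$ by \eqref{Q}, and $y$ moves monotonically to $b$, with $y'\to0$ and $y''\to k(1-cb)\ne0$. This takes finite time, since otherwise $y'$ would be unbounded. So $y$ is the translate of $\sigma$ that has value $b$ and derivative $0$ at that time. The graph of $q$ therefore lies on the arc of $(\sigma,-\sigma')$ ending at $t=0$ if $b=0$, or at $t=-\pi/\mu$ if $b=s^*$. These are the arcs used in Section 4.
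\end{proof}

\end{document}
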